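# The supports of the Hitchin fibration over reduced spectral curves: a proof by torus localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of de Cataldo, Heinloth and Migliorini that determines the summands of the decomposition theorem for the $\mathrm{GL}_n$ Hitchin fibration over the locus of reduced spectral curves. Flat unitary line bundles give a compact torus action near each fibre. This action reduces the theorem to one intersection matrix, and localization shows that this is a Gram matrix built from spanning trees. The proof uses no earlier support theorem, no versal family of curves and no asymptotic Hodge theory.

## 1. Introduction

Let $C$ be a smooth connected projective complex curve of genus $g\ge 2$. Let $M$ be the moduli space of stable Higgs bundles on $C$ of rank $n$ and degree $d$, with $\gcd(n,d)=1$. The Hitchin map is
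$$h:M\to A=A_n=\bigoplus_{i=1}^nH^0(C,K_C^{\otimes i}),\qquad p:=\dim A=n^2(g-1)+1 .$$
A point $a\in A$ is a monic polynomial of degree $n$. It cuts out a connected spectral curve $X_a\subset T^*C$ of arithmetic genus $p$. Write $M_a=h^{-1}(a)$, and let $A^{\rm red}$ be the open set where $X_a$ is reduced. Cohomology has rational coefficients unless stated otherwise.

As in [dCHM], we normalize $\mathrm{IC}(Z,\mathcal L)$ to be $\mathcal L[-\operatorname{codim}Z]$ on a dense open subset of $Z$. The decomposition theorem [BBD] then reads
$$Rh_*\mathbb Q\simeq\bigoplus_k{}^{\mathfrak p}\mathcal H^k[-k],\qquad {}^{\mathfrak p}\mathcal H^k=\bigoplus_Z \mathrm{IC}(Z,\mathcal L_{k,Z}).\tag{1}$$
Here $Z$ runs over irreducible closed subvarieties of $A$. It is a *support* if some $\mathcal L_{k,Z}$ is nonzero.

For a partition $\underline n=(n_1,\dots,n_r)$ of $n$, let $S_{\underline n}$ be the image of the finite multiplication map $\prod A_{n_i}\to A$. Let $S^\times_{\underline n}$ be the locus of nodal curves with $r$ smooth components, of degrees $n_i$. It is open in $S_{\underline n}$, and dense by Bertini's theorem. Multiplication is an immersion at pairwise coprime factors. So $S^\times_{\underline n}$ is smooth, and labelling the components gives an unramified Galois cover of it with group
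$$\mathfrak S_{\underline n}=\{w\in\mathfrak S_r:\ n_{w(i)}=n_i\text{ for all }i\}.$$

The dual graph $\Gamma$ of a curve in $S^\times_{\underline n}$ has $n_in_j(2g-2)$ edges between distinct vertices $i$ and $j$. Put
$$\delta=b_1(\Gamma)=\sum_{i<j}n_in_j(2g-2)-r+1=p-\sum_i\dim A_{n_i}=\operatorname{codim}S_{\underline n}.$$
Let $\mathscr C(\Gamma)$ be the simplicial complex of sets of edges whose removal leaves $\Gamma$ connected. Let $\mathbb H$ be the variation of Hodge structure on $S^\times_{\underline n}$ with fibres $H^1(\widetilde X_a)$, where $\widetilde X_a$ is the normalization.

**Theorem** (de Cataldo–Heinloth–Migliorini).

1. *The supports that meet $A^{\rm red}$ are exactly the $S_{\underline n}$.*
2. *The part of ${}^{\mathfrak p}\mathcal H^k$ with support $S_{\underline n}$ is $\mathrm{IC}(S_{\underline n},\mathcal L_{k,\underline n})$, where*
$$\mathcal L_{k,\underline n}=\mathbb L_{\underline n}(-\delta)\otimes{\textstyle\bigwedge^{k-\delta}}\,\mathbb H$$
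*and $\mathbb L_{\underline n}$ is a local system on $S^\times_{\underline n}$ with stalk $\widetilde H^{\delta-1}(\mathscr C(\Gamma))$. This part is nonzero exactly when $\delta\le k\le 2p-\delta$. The local system $\mathcal L_{k,\underline n}$ is a variation of pure Hodge structure of weight $k+\delta$. At a general point its Hodge structure is the one induced from $H^{k+\delta}(M_a)$.*
3. *$\mathbb L_{\underline n}$ has rank $(r-1)!$, and its monodromy factors through $\mathfrak S_{\underline n}$. Over $\mathbb C$ it is the restriction of the representation of $\mathfrak S_r$ induced from a faithful character of the subgroup generated by an $r$-cycle.*

### Previous work

Parts 1 and 2 are the main theorem of [dCHM] (Proposition 4.1 and Theorem 6.11), and part 3 is proved there in §6.3. That proof restricts the possible supports using higher discriminants and Ngô's support theorem [Ngô]. It then compares $h$ with a versal family through a Kodaira–Spencer computation. It applies the full support theorem of Migliorini–Shende–Viviani [MSV], proves a restriction theorem for intersection complexes, and computes the top weight part of the Cattani–Kaplan–Schmid complex. Nonvanishing comes from the topology of matroids.

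Mauri–Migliorini [MM] and Mauri–Migliorini–Pagaria [MMP] treat arbitrary degree. In addition to Ngô's theorem, the first paper uses hypertoric quiver varieties, and the second uses shellability and equivariant lattice point counts in zonotopes. Cohomological Donaldson–Thomas theory relates different degrees through free Lie algebras [KK, DHS]. De Cataldo–Kim–Schnell [dCKS] prove a version of Ngô's theorem for Kähler Lagrangian fibrations. It gives the shape of the summands, but does not say which occur. The draft [CX] concerns the nonreduced locus and takes the results over $A^{\rm red}$ as input.

### What is new

The contribution of this paper is the proof, which has three steps.

* An elementary argument with invariant differential forms recovers all summands from the top cohomology of the fibres. It also shows that only the $S_{\underline n}$ can be supports (§§3–4).
* One application of the localization formula identifies the stalk of $\mathbb L_{\underline n}$ with the span of the Laurent polynomials
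$$P_\tau=x^{m_\tau}\prod_{e\notin\tau}(x_{e^+}-x_{e^-}),$$
indexed by the spanning trees $\tau$ of $\Gamma$ (§5). To my knowledge this description is new.
* Linear algebra with the $P_\tau$ gives the complex $\mathscr C(\Gamma)$, the rank and the monodromy (§6).

None of the results listed under previous work is used. In particular, the case of Ngô's theorem that we need is proved here.

Several ideas are borrowed. Detecting supports by intersection forms is due to de Cataldo–Migliorini [dCM], and Heinloth [He] studied such a form for Higgs bundles. Comparing freeness with the range of degrees is Ngô's strategy. The combinatorics of stable sheaves on nodal curves goes back to Oda–Seshadri [OS]. Our intersection matrix is an analogue of the one computed by Hausel–Swartz [HS] for hypertoric varieties.

## 2. Standard facts

Besides (1), Whitney stratifications [GM] and the functoriality of mixed Hodge structures, we use the following facts. Put $\chi=d+n(1-g)$, which is coprime to $n$.

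**(F1)** [Ni, BNR, Sch] $M$ is smooth and quasi-projective of dimension $2p$, and $h$ is proper with connected fibres. Over $A^{\rm red}$ it is the relative moduli space of rank one torsion-free sheaves $F$ on $X_a$ such that $\chi(F)=\chi$ and
$$\chi(F_Y)>n_Y\chi/n\quad\text{for every nonempty proper subcurve }Y.$$
Here $F_Y$ is $F|_Y$ modulo torsion, and $n_Y$ is the degree of $Y$ over $C$.

**(F2)** [MRV, Corollary 2.20] For $a\in A^{\rm red}$, line bundles are dense in $M_a$, which has pure dimension $p$.

**(F3)** [CKV, Theorem A(i)] Suppose $X_a$ is nodal and $F\in M_a$ fails to be locally free at exactly $j$ nodes. Then the germ of $M_a$ at $F$ is the product of a smooth germ and $j$ copies of the node $\{xy=0\}$.

**(F4)** [AB] Let a compact torus $\mathbb T$ act by biholomorphisms on a compact complex manifold $Y$. Every equivariant cohomology class $\alpha$ satisfies
$$\int_Y\alpha=\sum_O\int_O\frac{\alpha|_O}{e_{\mathbb T}(N_{O/Y})},$$
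where $O$ runs over the components of the fixed locus.

One classical fact about $\mathfrak S_r$ is quoted at the very end, only to name the representation in part 3.

## 3. The summands on a transverse slice

Fix an irreducible closed $Z\subset A$ of codimension $c$ that meets $A^{\rm red}$. We do not assume that it is a support. Write $\mathcal L_k=\mathcal L_{k,Z}$.

Choose a Whitney stratification of $A$ adapted to $h$, to the family of spectral curves and to (1), such that $Z$ and all $S_{\underline n}$ are unions of strata. Let $Z^\circ$ be the dense stratum of $Z$. We may shrink it, and we assume $Z^\circ\subset A^{\rm red}$. Near any point of $Z^\circ$, the local system $\mathcal L_k$, extended by zero, is a direct summand of the sheaf $R^{k+c}h_*\mathbb Q$.

Take $a\in Z^\circ$ and a small $c$-dimensional ball $\Sigma$ centred at $a$ and transverse to $Z$. Then $N=h^{-1}(\Sigma)$ is a connected complex manifold of dimension $p+c$, and $M_a\subset N$ is a homotopy equivalence. So is the inclusion of $X=X_a$ in the total space $X_\Sigma$ of the family of curves. Put
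$$W=\operatorname{im}\big(H^*_c(N)\to H^*(N)=H^*(M_a)\big).$$
Since $H^j_c(N)=H_{2p+2c-j}(M_a)$ and $\dim M_a=p$,
$$W^j=0\quad\text{unless}\quad 2c\le j\le 2p.\tag{2}$$

**Lemma 1.** *$(\mathcal L_k)_a=W^{k+c}$ as subspaces of $H^{k+c}(M_a)$.*

*Proof.* Restrict (1) to $\Sigma$. On each summand, $H^*_c(\Sigma,-)\to H^*(\Sigma,-)$ is the map from the costalk at $a$ to the stalk. Supports not containing $Z$ miss $\Sigma$.

If $Z'\supsetneq Z$, then $\mathrm{IC}(Z',\mathcal L)|_\Sigma$ is an intersection complex with support of positive dimension. Its stalk lies in degrees $<c$ and its costalk in degrees $>c$, so the map is zero. Finally, $\mathrm{IC}(Z,\mathcal L_k)|_\Sigma$ is a skyscraper in degree $c$, for which the map is the identity. ∎

Let $J$ be the generalized Jacobian of $X$. Put $B=\operatorname{Pic}^0(\widetilde X)$ and $b=\dim B=h^0(\widetilde X,\Omega^1)$. Pullback $J\to B$ is surjective, with connected affine kernel. The next lemma is the classical Severi inequality.

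**Lemma 2.** *After shrinking $Z^\circ$, we have $p-c\le b$.*

*Proof.* By generic smoothness we may assume that the curves $\widetilde X_z$, $z\in Z^\circ$, form a smooth family. Let $f$ be the map from its total space to $T^*C$, and let $\Omega$ be the holomorphic symplectic form of $T^*C$.

Lift $v\in T_aZ$ locally to a vector field $\tilde v$ along $\widetilde X$. The restriction $\alpha_v$ of $\iota_{\tilde v}f^*\Omega$ to $\widetilde X$ does not depend on the lift. So it is a global holomorphic 1-form, linear in $v$.

If $\alpha_v=0$, then $df(\tilde v)$ is tangent to $X$ at its smooth points. Differentiating the equation of $X_z$ along $\tilde v$ then shows that $v$, viewed as a polynomial of degree $<n$, vanishes on $X$. As $X$ is reduced of degree $n$ over $C$, this forces $v=0$. Hence $\dim Z\le b$. ∎

### The torus action

Consider the compact torus
$$G=H^1(X,U(1))=H^1(X_\Sigma,U(1))$$
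of flat unitary line bundles on $X_\Sigma$. These have degree zero on every component of every fibre, so tensoring with them preserves stability. Thus $G$ acts smoothly on $N$ by biholomorphisms.

On $M_a$ it acts through a homomorphism $G\to J$. By the exponential sequence, this identifies $H_1(G)=H^1(X)=H_1(J)$. The composite $G\to B=H^1(\widetilde X,U(1))$ is surjective. Call its kernel $\mathbb T$.

For $v\in\operatorname{Lie}G=H_1(G,\mathbb R)$, let $\iota_v$ be contraction with the induced vector field. On $G$-invariant forms it anticommutes with the exterior derivative, by Cartan's formula. Fix $v_1,\dots,v_{2b}\in H_1(G)$ mapping to a basis of $H_1(B)$.

**Lemma 3.** *There are closed $G$-invariant real 1-forms $\xi_1,\dots,\xi_{2b}$ on $N$ such that $(\iota_{v_i}\xi_j)$ is the identity matrix and $\iota_t\xi_j=0$ for all $t\in\operatorname{Lie}\mathbb T$.*

*Proof.* Averaging a Kähler form over $G$ gives an invariant Kähler form $\omega$ on $N$. The forms $\iota_v\omega$ are closed and invariant. So the functions $\omega(v,w)=\iota_w\iota_v\omega$ are constant. We evaluate them on a closed $J$-orbit $O\subset M_a$.

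The pullback of any $F\in M_a$ to $\widetilde X$, modulo torsion, is a line bundle. So the stabilizer of $F$ lies in $\ker(J\to B)$, and we get a surjection $O\to B$. Its fibres are quotients of this kernel, so they are connected and affine. They are also complete, hence points.

Thus $O\cong B$ is a complex submanifold of $N$ on which $G$ acts by translations. Since $\omega|_O$ is Kähler, $\omega(v,w)$ is the pullback of a nondegenerate form on $\operatorname{Lie}B$. Suitable linear combinations of the $\iota_{v_i}\omega$ are the required forms. ∎

Put $\xi=\xi_1\wedge\dots\wedge\xi_{2b}$ and $W_{\mathbb R}=W\otimes\mathbb R$.

**Proposition 4.** *We have $W^{2p}_{\mathbb R}=\xi\cdot W^{2c}_{\mathbb R}$. If $\mathbb L=\mathcal L_{2p-c}(p)$, the local system with stalk $W^{2p}(p)$, then on $Z^\circ$*
$$\mathcal L_k\cong\mathbb L(-c)\otimes{\textstyle\bigwedge^{k-c}}H^1(\widetilde X_z)\qquad\text{for all }k.\tag{3}$$
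*This isomorphism respects the Hodge structures on stalks, with $\mathbb L$ of type $(0,0)$.*

*Proof.* We may assume $W\neq0$. Invariant forms compute both $H^*(N,\mathbb R)$ and $H^*_c(N,\mathbb R)$. So the $\iota_v$ and multiplication by the $\xi_j$ act on $W_{\mathbb R}$. They satisfy
$$\iota_{v_j}\xi_j+\xi_j\iota_{v_j}=1,$$
and all other pairs among the $\iota_{v_i},\xi_j$ anticommute. Hence $W_{\mathbb R}=\ker\iota_{v_1}\oplus\xi_1\ker\iota_{v_1}$, with $\xi_1$ injective on $\ker\iota_{v_1}$. The operators with index $\ge2$ preserve this kernel. By induction,
$$W_{\mathbb R}={\textstyle\bigwedge}(\xi_1,\dots,\xi_{2b})\otimes W_0,\qquad W_0=\bigcap_j\ker\iota_{v_j}.\tag{4}$$

If $0\ne w\in W_0$ has degree $j$, then $\xi w\neq0$. By (2) and Lemma 2,
$$2c+2b\le j+2b\le 2p\le 2c+2b .$$
Therefore $b=p-c$, $W_0=W^{2c}_{\mathbb R}$ and $W^{2p}_{\mathbb R}=\xi\cdot W^{2c}_{\mathbb R}$.

For $t\in\operatorname{Lie}\mathbb T$, the operator $\iota_t$ kills the lowest degree part $W_0$ and anticommutes with every $\xi_j$. So it kills $W_{\mathbb R}$. By (4), contraction now gives isomorphisms
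$${\textstyle\bigwedge^j}H_1(B)\otimes W^{2p}\longrightarrow W^{2p-j}\tag{5}$$
after tensoring with $\mathbb R$.

On cohomology, contraction is the slant product $H_1(J)\otimes H^*(M_a)\to H^{*-1}(M_a)$ of the algebraic action $J\times M_a\to M_a$. It is therefore defined over $\mathbb Q$ and is a morphism of mixed Hodge structures. Since $H^{2p}(M_a)$ has type $(p,p)$, its subspace $W^{2p}$ is a Hodge substructure. So $W^{2p-j}$ is one too, and (5) is an isomorphism of Hodge structures.

The same torus $G$ acts over a whole neighbourhood of $a$ in $A$, so (5) commutes with parallel transport in $Z^\circ$. Now (3) follows from Lemma 1 and Poincaré duality on $B$, which gives $\bigwedge^jH_1(B)=\big(\bigwedge^{2b-j}H^1(\widetilde X)\big)(b)$. ∎

## 4. Every support meeting $A^{\rm red}$ is some $S_{\underline n}$

Let $\underline n$ list the degrees of the irreducible components of $X$. Then $a\in S_{\underline n}$, so $Z\subset S_{\underline n}$ by our choice of stratification. Let $U\subset\prod A_{n_i}$ be a small ball around the factorization of $a$, on which the factors stay irreducible and distinct.

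**Lemma 5.** *The pullback of $R^{2p}h_*\mathbb Q$ to $U$ is constant, with a basis indexed by the multidegrees of stable line bundles.*

*Proof.* For a line bundle $F$ we have $\chi(F_Y)=\deg F|_Y+n_Y^2(1-g)$. So stability is a condition on the multidegree, and it is the same condition at every point of $U$.

The locus of line bundles in $M\times_AU$ is therefore a disjoint union of submersions onto $U$, one for each stable multidegree. Their fibres are torsors under generalized Jacobians, hence connected of dimension $p$. The top direct image with compact support of each submersion is thus constant of rank one. By (F2), the complement of this locus has fibres of dimension $<p$, so it does not affect cohomology in degree $2p$. ∎

Suppose $Z$ is a support. By (3), $\mathbb L\ne0$. So near $a$ the sheaf $R^{2p}h_*\mathbb Q$ has a section that is supported in $Z$ and nonzero at $a$. By Lemma 5, this section is nonzero at every point of the image of $U$, once $U$ is small enough. That image is Zariski dense in $S_{\underline n}$. Hence $Z=S_{\underline n}$.

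## 5. The intersection matrix at a nodal curve

From now on $Z=S_{\underline n}$ for an arbitrary partition $\underline n$, and $Z^\circ\subset S^\times_{\underline n}$. Thus $c=\delta$ and $b=p-\delta$. It remains to compute $W^{2p}$.

Let $X_1,\dots,X_r$ be the components of $X$. Let $V=\{1,\dots,r\}$ and $E$ be the sets of vertices and edges of $\Gamma$. Orient each edge $e$, from $e^-$ to $e^+$. Write $\varepsilon_i$ for the standard basis of $\mathbb R^r$, and put $m(Y)=\sum_{i\in Y}m_i$ for $m\in\mathbb R^r$ and $Y\subset V$. Set $q_i=n_i\chi/n$. By coprimality,
$$q(Y)\notin\mathbb Z\qquad\text{for }\varnothing\ne Y\subsetneq V .$$

A rank one torsion-free sheaf on $X$ is given by line bundles $F_i$ on the $X_i$, the set $\Delta\subset E$ of nodes where it is locally free, and gluing isomorphisms at those nodes. Its *type* is $(\Delta,m)$, where $m_i=\chi(F_i)$. Let $\Delta(Y)$ be the set of edges of $\Delta$ with both ends in $Y$. By (F1), the sheaf lies in $M_a$ exactly when
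$$m(V)-|\Delta|=q(V),\qquad m(Y)-|\Delta(Y)|>q(Y)\quad(\varnothing\ne Y\subsetneq V).\tag{6}$$
In that case $\Delta$ is a connected spanning subgraph. Otherwise the inequalities for one of its components and the complement would add up to contradict the equality.

By (F2), the irreducible components of $M_a$ are the closures $M_m$ of the loci of stable type $(E,m)$. We identify $H^{2p}(M_a)$ with a space of Laurent polynomials in $x_1,\dots,x_r$ by
$$\alpha\longmapsto\sum_m\Big(\int_{M_m}\alpha\Big)x^m .$$

**Lemma 6.** *For each spanning tree $\tau$ there is exactly one stable type $(\tau,m_\tau)$. The vector $m_\tau$ is the only integer vector of the form*
$$q+\sum_{e\in\tau}\big(s_e\,\varepsilon_{e^+}+(1-s_e)\,\varepsilon_{e^-}\big)\tag{7}$$
*with all $s_e\in[0,1]$. Its coefficients satisfy $0<s_e<1$.*

*Proof.* Every real vector $m$ with $m(V)-|\tau|=q(V)$ has the form (7) for a unique $s\in\mathbb R^\tau$. If $Y_e$ is the component of $\tau-e$ containing $e^+$, then
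$$s_e=m(Y_e)-|\tau(Y_e)|-q(Y_e).$$
The indicator vectors of $V$ and the $Y_e$ generate $\mathbb Z^r$. So $m$ is integral exactly when $s_e\equiv-q(Y_e)\pmod{\mathbb Z}$ for all $e$. These congruences have one solution in $[0,1]^\tau$, and it lies in $(0,1)^\tau$.

The inequalities (6) for $Y_e$ and its complement say that $0<s_e<1$. These imply all the others, because $m(Y)-|\tau(Y)|-q(Y)$ is a nonempty sum of terms $s_e$ or $1-s_e$. ∎

Define
$$P_\tau=x^{m_\tau}\prod_{e\notin\tau}(x_{e^+}-x_{e^-})=\sum_mP_{m\tau}\,x^m .$$

**Proposition 7.** *Let $[M_{m'}]\in H^{2\delta}(N)$ be the cycle class. There is a real number $\kappa\neq0$ such that, for all components $M_m$ and $M_{m'}$,*
$$\int_{M_m}\xi\cdot[M_{m'}]=(-1)^\delta\kappa\sum_\tau P_{m\tau}P_{m'\tau}.\tag{8}$$
*Consequently $W^{2p}$ is the span of the $P_\tau$.*

*Proof.* **Fixed points.** The torus $\mathbb T=H^1(\Gamma,U(1))$ rescales the gluing isomorphisms. The sheaves with given $\Delta$ and $F_i$ form a torsor under $H^1(\Delta,\mathbb C^*)$. So a point of $M_a$ is fixed exactly when $\Delta$ is a tree. By Lemma 6, the fixed locus has one component $O_\tau$ for each spanning tree, and $O_\tau$ is a torsor under $B=G/\mathbb T$.

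On $O_\tau$, the form $\xi$ is the invariant top form dual to $v_1\wedge\dots\wedge v_{2b}$. So $\kappa=\int_{O_\tau}\xi$ is nonzero and independent of $\tau$.

**Branches and weights.** Fix $\tau$ and put $I=E\setminus\tau$, so that $|I|=\delta$. Setting the gluing factors along $\tau$ equal to $1$ identifies $\mathbb T$ with $U(1)^I$, with coordinates $t_e$. Let $\nu:X_\tau\to X$ be the normalization at the nodes in $I$, and let $z_e^\pm\in X_{e^\pm}$ be the two points over $e\in I$. Fix $F=\nu_*L\in O_\tau$.

Let $\sigma\in\{\pm1\}^I$. For $L'$ near $L$ in $\operatorname{Pic}(X_\tau)$ and $y$ near $0$ in $\mathbb C^I$, define
$$F_\sigma(L',y)=\Big\{f\in\nu_*\Big(L'\big({\textstyle\sum_{e\in I}}z_e^{\sigma_e}\big)\Big):\ \operatorname{Res}_{z_e^{\sigma_e}}f=y_e\,f(z_e^{-\sigma_e})\ \text{ for all }e\in I\Big\}.$$
Here we use fixed local coordinates, and local trivializations depending holomorphically on $L'$. These sheaves are kernels of surjections onto a fixed skyscraper sheaf, so they form a flat family. We have $F_\sigma(L',0)=\nu_*L'$. Since stability is open, $F_\sigma$ is a holomorphic map from a smooth germ of dimension $b+\delta=p$ to the germ $(M_a,F)$.

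The sheaf $F_\sigma(L',y)$ is locally free at $e\in I$ exactly when $y_e\ne0$, and then $y_e$ is its gluing constant. This has three consequences.

* The map $F_\sigma$ is injective. The sheaf determines which $y_e$ vanish. Its pullback to $X_\tau$ modulo torsion then determines $L'$. It determines $y$ because $X_\tau$ is connected, so that line bundles on it have only scalar automorphisms.
* The map is $\mathbb T$-equivariant, where $t$ multiplies $y_e$ by $t_e^{\sigma_e}$.
* Its image lies in the component with index $m(\tau,\sigma)=m_\tau+\sum_{e\in I}\varepsilon_{e^{\sigma_e}}$.

By (F3), the germ $(M_a,F)$ consists of $2^\delta$ smooth branches of dimension $p$. An injective holomorphic map between manifolds of equal dimension is an open embedding. So each $F_\sigma$ parametrizes a branch. The tangent space of this branch is the sum of $T_FO_\tau$ and the characters $t_e^{\sigma_e}$. Different $\sigma$ therefore give different branches, and we have found all of them.

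Thus $T_FN$ contains a trivial representation of dimension $b$ and the $2\delta$ distinct characters $t_e^{\pm1}$. As $\dim N=b+2\delta$, it contains nothing else. So the normal space in $N$ of the branch $\sigma$ has the characters $t_e^{-\sigma_e}$.

**Localization.** Let $f_m:\widetilde M_m\to N$ be the normalization of $M_m$. By (F3), it is an immersion of a compact complex manifold. The action of $J$, and hence of $G$, lifts to $\widetilde M_m$.

The points of $\bigsqcup_m\widetilde M_m$ over $F$ are the branches $\sigma$, and each has stabilizer $\mathbb T$ in $G$. So the $\mathbb T$-fixed components of $\widetilde M_m$ are copies $O_{\tau,\sigma}$ of $O_\tau$, one for each pair with $m(\tau,\sigma)=m$.

By Lemma 3, $\xi$ is a $\mathbb T$-equivariantly closed form. The class $[M_{m'}]$ lifts to the equivariant Gysin class $f_{m'*}1$. The restriction of this class to the point $F$ is the sum of the normal Euler classes of the branches of $M_{m'}$ at $F$:
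$$\sum_{\sigma':\,m(\tau,\sigma')=m'}\ \prod_{e\in I}(-\sigma'_e\theta_e),\qquad\theta_e=c_1(t_e)\in H^2_{\mathbb T}(\mathrm{pt}).$$

Apply (F4) on $\widetilde M_m$. Since $\xi$ already has top degree on $O_{\tau,\sigma}$, the other classes enter only through their restrictions to a point. So $O_{\tau,\sigma}$ contributes
$$\kappa\sum_{\sigma':\,m(\tau,\sigma')=m'}\frac{\prod_e(-\sigma'_e\theta_e)}{\prod_e(\sigma_e\theta_e)}=(-1)^\delta\kappa\,\Big(\prod_e\sigma_e\Big)\sum_{\sigma':\,m(\tau,\sigma')=m'}\ \prod_e\sigma'_e .$$
Expanding $P_\tau$ gives $P_{m\tau}=\sum_{\sigma:\,m(\tau,\sigma)=m}\prod_e\sigma_e$. Summing the contributions proves (8).

**The span.** The components of $M_a$ form a basis of $H_c^{2\delta}(N)=H_{2p}(M_a)$. So by Proposition 4 the classes $\xi\cdot[M_{m'}]$ span $W^{2p}_{\mathbb R}$. By (8), their span is the column space of $PP^{\mathsf T}$, where $P=(P_{m\tau})$. For a real matrix this equals the column space of $P$. Both $W^{2p}$ and the span of the $P_\tau$ are rational subspaces, so they agree over $\mathbb Q$. ∎

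## 6. The span of the tree polynomials

Let $\Delta\subset\Gamma$ be a connected spanning subgraph with exactly one cycle $\gamma$. Orient $\gamma$. For $e\in\gamma$, put $\gamma_e=1$ if the orientations of $e$ and $\gamma$ agree, and $\gamma_e=-1$ otherwise. Let $Q_\Gamma$ be the rational vector space with one generator $[\tau]$ for each spanning tree and, for each such $\Delta$, the relation
$$\sum_{e\in\gamma}\gamma_e\,[\Delta-e]=0.\tag{9}$$

**Lemma 8.** $Q_\Gamma\cong\widetilde H^{\delta-1}(\mathscr C(\Gamma))$.

*Proof.* The top simplices of $\mathscr C(\Gamma)$ are the complements of spanning trees. The edges of each form a basis of $H^1(\Gamma,\mathbb R)$, so an orientation of this vector space orients all of them.

The simplices of codimension one are the complements $\{e_1,\dots,e_{\delta-1}\}$ of the subgraphs $\Delta$. The coboundary of $(e_1,\dots,e_{\delta-1})$ is $\sum_{e\in\gamma}(e,e_1,\dots,e_{\delta-1})$. In $H^1(\Gamma,\mathbb R)$, the $e_i$ span the kernel of evaluation on $\gamma$, while $e$ evaluates to $\gamma_e$. So this coboundary is the left side of (9), up to an overall sign. ∎

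**Lemma 9.** *The $P_\tau$ satisfy the relations (9).*

*Proof.* After removing the common factor indexed by the edges outside $\Delta$, we must show that
$$\sum_{e\in\gamma}x^{m_{\Delta-e}}\,\gamma_e\,(x_{e^+}-x_{e^-})=0 .$$
The terms do not depend on the orientations of the edges, so we may assume that all $\gamma_e=1$.

Pick $e_0\in\gamma$. Take the coefficients $s_e$ of Lemma 6 for the tree $\Delta-e_0$, and put $s_{e_0}=0$. For real $t$, let $s_e(t)$ be the fractional part of $s_e+t$ if $e\in\gamma$, and let $s_e(t)=s_e$ otherwise. Put
$$\mu(t)=q+\sum_{e\in\Delta}\big(s_e(t)\,\varepsilon_{e^+}+(1-s_e(t))\,\varepsilon_{e^-}\big).$$
The vector $\mu(0)$ is integral, and $\sum_{e\in\gamma}(\varepsilon_{e^+}-\varepsilon_{e^-})=0$. So $\mu$ is a step function of period $1$ with values in $\mathbb Z^r$. It jumps only when some $s_e(t)$ vanishes, which happens once per period for each $e\in\gamma$.

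At such a time, $\mu(t)-\varepsilon_{e^-}$ is an integer vector of the form (7) for the tree $\Delta-e$. By Lemma 6 it equals $m_{\Delta-e}$, and no other coefficient vanishes. So $x^{\mu(t)}$ jumps from $x^{m_{\Delta-e}}x_{e^+}$ to $x^{m_{\Delta-e}}x_{e^-}$. The jumps over one period add up to zero. ∎

Let $\mathcal R_r\subset\mathbb Q(u_1,\dots,u_r)$ be the span of the functions
$$\rho_\tau=\prod_{e\in\tau}(u_{e^+}-u_{e^-})^{-1}.$$
Any two vertices of $\Gamma$ are adjacent, so $\mathfrak S_r$ acts on $\mathcal R_r$ by permuting the variables.

**Proposition 10.** *The assignments $[\tau]\mapsto P_\tau\mapsto\rho_\tau$ define isomorphisms $Q_\Gamma\cong W^{2p}\cong\mathcal R_r$, and these spaces have dimension $(r-1)!$. The second isomorphism commutes with the permutations of the variables by $\mathfrak S_{\underline n}$.*

*Proof.* The first map is well defined and surjective by Lemma 9 and Proposition 7. To define the second, substitute $x_i=1+u_i$, take the Taylor term of degree $\delta$, and divide by
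$$\prod_{e\in E}(u_{e^+}-u_{e^-})=\pm\prod_{i<j}(u_i-u_j)^{n_in_j(2g-2)} .$$
This sends $P_\tau$ to $\rho_\tau$. It commutes with $\mathfrak S_{\underline n}$, because that group preserves the exponents and they are even.

It now suffices to find $(r-1)!$ generators of $Q_\Gamma$ with independent images in $\mathcal R_r$. We use the familiar straightening argument for the braid arrangement.

The relations for cycles of length two show that, up to sign, $[\tau]$ depends only on which pairs of vertices $\tau$ joins. Suppose a vertex $k$ has two neighbours $i<j<k$ in $\tau$. Add an edge $ij$. The relation for the resulting triangle expresses $[\tau]$ through the two trees in which $ij$ replaces $ik$ or $jk$. This lowers $\sum_{e\in\tau}\max(e^+,e^-)$.

So $Q_\Gamma$ is generated by the trees in which each vertex $k\ge2$ has exactly one smaller neighbour $\pi(k)$. There are $(r-1)!$ choices of $\pi$. The corresponding functions are
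$$\pm\prod_{k=2}^r(u_k-u_{\pi(k)})^{-1}.$$
They are independent by induction on $r$, since the residue at $u_r=u_i$ isolates those with $\pi(r)=i$. ∎

## 7. Proof of the theorem

Take $Z=S_{\underline n}$. By Lemma 8 and Proposition 10, the local system $\mathbb L$ of Proposition 4 has stalk $\widetilde H^{\delta-1}(\mathscr C(\Gamma))$ and rank $(r-1)!\neq0$. So every $S_{\underline n}$ is a support. Together with §4 this proves part 1.

A loop in $Z^\circ$ permutes the components of $X$ by an element of $\mathfrak S_{\underline n}$. By Lemma 5, it acts on $H^{2p}(M_a)$ by the same permutation of the variables $x_i$. By Proposition 10, $\mathbb L$ is therefore associated with the labelling cover and the representation $\mathcal R_r|_{\mathfrak S_{\underline n}}$. In particular it extends to a local system $\mathbb L_{\underline n}$ on all of $S^\times_{\underline n}$.

By (3), $\mathcal L_k$ is the restriction to $Z^\circ$ of $\mathbb L_{\underline n}(-\delta)\otimes\bigwedge^{k-\delta}\mathbb H$, so the two have the same intersection complex. This variation has weight $k+\delta$, and by Proposition 4 its Hodge structure on $Z^\circ$ is induced from the fibres of $h$. Since $\mathbb H$ has rank $2(p-\delta)$, it is nonzero exactly when $\delta\le k\le2p-\delta$. This proves part 2.

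For part 3 it remains only to name the representation $\mathcal R_r$. The form $d(u_2-u_1)\wedge\dots\wedge d(u_r-u_1)$ transforms by the sign character. Multiplication by it sends $\rho_\tau$ to $\pm\bigwedge_{e\in\tau}d\log(u_{e^+}-u_{e^-})$. Hence $\mathcal R_r\otimes\mathrm{sgn}$ is the degree $r-1$ part of the algebra generated by the forms $d\log(u_i-u_j)$.

It is classical that, over $\mathbb C$, this is the cohomology in degree $r-1$ of the space of $r$ distinct ordered points in $\mathbb C$ [Ar]. As a representation it is $\mathrm{sgn}\otimes\operatorname{Ind}_{\mathbb Z/r}^{\mathfrak S_r}\zeta$, with $\zeta$ a faithful character [St, LS]. This proves part 3. ∎

**Example.** For $\underline n=(1,1)$, every spanning tree is a single edge, and
$$P_\tau=\pm(x_1x_2)^{(\chi+1)/2}(x_1-x_2)^{2g-3}.$$
So $\mathbb L_{(1,1)}$ has rank one and sign monodromy, as found in [dCHM].
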